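\documentclass{article}
\usepackage{amsthm,fullpage,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\EXP{\operatorname{EXP}}
\def\supp{\operatorname{supp}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\one{{\mathbf 1}}

\title{Fock factorizations of the $L^2$ spaces over L\'evy processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Vershik and Tsilevich
that the $L^2$ space over a L\'evy process is isomorphic, as a factorized
Hilbert space, to the $L^2$ space over a vector-valued white noise. The proof
covers the explicit formula, the uniqueness of the isomorphism, and the
classification by dimension. It rests on one lemma, the description of
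multiplicative vectors in a Fock space, which we reduce to Cauchy's functional
equation by a single weak limit. We also point out a sign normalization that
is needed for uniqueness in the Gauss--Poisson case.
\end{abstract}

\tableofcontents

\section{Introduction: the problem and the result}

\subsection{Subject of the note}

Let $\eta$ be a process with independent values on a continuous measure space
$(X,\nu)$. Each division of $X$ into two parts splits $L^2(\eta)$ into a tensor
product, and these splittings together form a {\it factorization}. The main
result of Vershik and Tsilevich \cite[Theorems 4, 6, 7]{VT} identifies it.

{\it The factorization of a L\'evy process is a Fock factorization. Its
dimension is the number of points in the support of the L\'evy measure, a
Gaussian component counting as one more point, and this number is a complete
invariant. The isomorphism with the space over the corresponding white noise is
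given by an explicit product formula, and after normalization it is unique.}

We prove all of these assertions. The central example, the isomorphism between
the white noise and the Poisson process, is Theorem~\ref{th:GP}. The general
case is contained in Theorems~\ref{th:fock} and~\ref{th:levy} and
Corollary~\ref{cor:dim}. The integral kernel and the applications to current
groups, also studied in \cite{VT}, are outside our subject.

\subsection{Earlier proofs}

There are two established routes to the Fock structure. The first goes back to
It\^o \cite{Ito} and is followed in \cite{VT}. One uses the L\'evy--It\^o
decomposition to replace the process by a white noise and a Poisson process,
and then treats these two cases. For the Poisson case see
\cite{VGG,Ner,Tak,LP}.

The second route starts with the embedding of $L^2(\eta)$ into a Fock space
that sends characters to exponential vectors. It is due to Araki, Streater,
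and Parthasarathy and Schmidt \cite{Ar,Str,PS}; see also \cite{Gui,ARR}. The
difficulty here is to show that the embedding is onto. This can be deduced from
the totality theorem of Parthasarathy and Sunder \cite{PSu} in the form given
by Skeide \cite{Sk}; compare \cite[Sect.~4]{Fr}.

On either route, uniqueness and classification require further theorems. In
\cite{VT} these are Araki's computation of the automorphism group of a Fock
factorization \cite{Ar} and the theorem of Araki and Woods \cite{AW}.

\subsection{What is simplified}

We take the second route and obtain surjectivity, uniqueness and classification
from one fact: {\it a multiplicative vector of a Fock space is a multiple of an
exponential vector}. This fact goes back to \cite{AW}. The proofs known to us
construct a logarithm along refining partitions (see \cite{TV,Arv}) or examine
all the $n$-particle components. Instead, we apply the definition of a
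multiplicative vector $F$ to sets whose indicators tend weakly to $\frac12$. In
the limit the function $h\mapsto(\EXP h,F)$ satisfies Cauchy's equation.
Surjectivity then follows at once, because the projection onto the range of the
embedding preserves multiplicative vectors.

Thus we need no multiple stochastic integrals, orthogonal polynomials,
logarithms, or totality theorem, and no result of \cite{VT,AW,Ar}. Nor do we
assume that the jumps can be recovered from the process; this comes out as a
consequence. Beyond elementary measure and Hilbert space theory, we use the
uniqueness theorem for Fourier transforms and, for real-valued processes, the
L\'evy--Khintchin formula.

The contribution of this note is the proof of Lemma~\ref{l:main} and the
organization of the whole argument around it. We have not met this proof
elsewhere, but the other ingredients are borrowed. The existence part of
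Theorem~\ref{th:GP} is the classical comparison of scalar products (see, e.g.,
\cite{Mey}), which we repeat unchanged. The passage from exponential vectors to
one-particle operators is standard \cite{Gui}. Finely interlaced sets are used
in \cite{Sk}, and studying a subsystem through its projection is a familiar
device for product systems \cite{Arv}.

\subsection{On uniqueness}

Theorem 4 of \cite{VT} asserts that only one real, special, unity-preserving
isomorphism exists between the Gaussian and Poisson factorizations. Read
literally, this is false: any such isomorphism can be composed with
$F(\alpha)\mapsto F(-\alpha)$, where $\alpha$ is the white noise. We prove that
a sign depending on the point of $X$ is the only ambiguity, and we give a
condition that removes it.

\subsection{Structure of the note}

In \S\ref{s:def} we fix the definitions and prove the lemma. The Gaussian and
Poisson processes are compared in \S\ref{s:GP}, and general L\'evy processes
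are treated in \S\ref{s:levy}.

\section{Basic definitions and the main lemma}\label{s:def}

Throughout, $(X,\nu)$ is a standard Borel space with a nonzero, nonatomic,
$\sigma$-finite measure. We identify it, when convenient, with an interval
$[0,L)$, $L\le\infty$, carrying the Lebesgue measure. Subsets of $X$ are
measurable and taken $\bmod\,0$, and $A'=X\setminus A$. Hilbert spaces are
complex, and scalar products are linear in the first argument.

\subsection{Factorizations}

Each factorization that we meet has the following form. A Hilbert space $\cH$
has a distinguished unit vector $\one$ (the unity, or vacuum) and closed
subspaces $\cH_A\ni\one$, $A\subset X$. A product $F\otimes G\mapsto FG$
identifies $\cH_A\otimes\cH_{A'}$ with $\cH$, and $F\one=F$, $\one G=G$. The
factorization is the family of algebras $\xi(A)={\cal B}(\cH_A)\otimes I$.

An {\it isomorphism} is a unitary $U:\cH\to\tilde\cH$ such that
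$U\xi(A)U^{-1}=\tilde\xi(SA)$ for an automorphism $S$ of the Boolean algebra of
subsets of $X$. It is {\it special} if $S$ is the identity. When $U\one=\one$,
the defining condition is equivalent to
\begin{equation}\label{crit}
U\cH_A=\tilde\cH_{SA},\qquad U(FG)=(UF)(UG)
\qquad(A\subset X,\ F\in\cH_A,\ G\in\cH_{A'}).
\end{equation}
Indeed, (\ref{crit}) makes $U$ a tensor product of unitaries. For the converse,
note that $\cH_A=\xi(A)\one$, and that $FG=TG$ whenever $T\in\xi(A)$ and
$T\one=F$.

A vector is {\it multiplicative} if, for every $A$, it can be written as
$F_1F_2$ with $F_1\in\cH_A$ and $F_2\in\cH_{A'}$. For a unit vector this says
that the projection onto it is a product of projections from $\xi(A)$ and
$\xi(A')$. Hence all isomorphisms preserve multiplicative vectors.

\subsection{Fock spaces}

Let $H$ be a Hilbert space, $K=L^2(X,\nu;H)$, and $K_A=1_AK$. The symmetric
Fock space $\EXP K={\mathbb C}\oplus K\oplus S^2K\oplus\cdots$ is the closed
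span of the vectors $\EXP h=\bigoplus_n h^{\otimes n}/\sqrt{n!}$, and
\begin{equation}\label{gram}
(\EXP f,\EXP g)=e^{(f,g)},\qquad \frac{d}{ds}\EXP(sh)\Big|_{s=0}=h .
\end{equation}
In particular, $h\mapsto\EXP h$ is continuous. Set $\one=\EXP0$,
$\cH_A=\EXP K_A$, and $\EXP f\cdot\EXP g=\EXP(f+g)$ for $f\in K_A$,
$g\in K_{A'}$. This is the {\it Fock factorization of dimension $\dim H$}.

We shall repeatedly use the following observation. If a total family in one
Hilbert space has the same scalar products as a family in another, then the
correspondence between them extends to a linear isometry.

\subsection{Processes with independent values}

Let $V$ be a real vector space. A {\it step function} is a finite sum
$a=\sum y_j1_{A_j}$ with $y_j\in V$ and $\nu(A_j)<\infty$. A {\it L\'evy
process} (a homogeneous process with independent values) assigns to each step
function, linearly, a real random variable $\langle a,\eta\rangle$ such that
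\begin{equation}\label{char}
\E e^{i\langle a,\eta\rangle}=\exp\int_X\psi(a(x))\,d\nu(x)
\end{equation}
for some function $\psi:V\to{\mathbb C}$ with $\psi(0)=0$. The values of the
process are thought of as lying in the dual of $V$. For $V=\R$ and finite
$\nu$ one may use all bounded test functions, as in \cite{VT}; by continuity in
probability, they generate the same $\sigma$-fields.

Let $L^2_A(\eta)$ be the $L^2$ space of the $\sigma$-field generated by the
variables $\langle a,\eta\rangle$ with $a$ vanishing off $A$, and let
$L^2(\eta)=L^2_X(\eta)$. By (\ref{char}), the $\sigma$-fields of $A$ and $A'$
are independent. So the ordinary product of random variables defines a
factorization of $L^2(\eta)$. The {\it normalized characters}
$$
\chi_a=e^{i\langle a,\eta\rangle}\big/\,\E e^{i\langle a,\eta\rangle}
$$
with $a$ vanishing off $A$ are total in $L^2_A(\eta)$. Indeed, by Fourier
uniqueness, a vector orthogonal to them has zero conditional expectation given
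any finite number of the generating variables.

\subsection{Multiplicative vectors}

\begin{lemma}\label{l:main}
Every multiplicative vector $F\in\EXP K$ has the form $\lambda\EXP k$ with
$\lambda\in{\mathbb C}$ and $k\in K$.
\end{lemma}

\begin{proof}
Put $\varphi(h)=(\EXP h,F)$. For any $A$, the decomposition $F=F_1F_2$ gives
$\varphi(1_Af+1_{A'}g)=(\EXP1_Af,F_1)(\EXP1_{A'}g,F_2)$ for all $f,g\in K$.
Therefore
\begin{equation}\label{split}
\varphi(1_Af+1_{A'}g)\,\varphi(0)=\varphi(1_Af)\,\varphi(1_{A'}g).
\end{equation}
If a bounded sequence $h_n$ tends weakly to $h$, then
$\varphi(h_n)\to\varphi(h)$. This is clear from (\ref{gram}) when $F$ is an
exponential vector, and it extends to all $F$ because the norms $\|\EXP h_n\|$
are bounded.

Let $A_n=\{x\in[0,L):\lfloor nx\rfloor\text{ is even}\}$. Then
$\int_{A_n}w\to\frac12\int w$ for indicators $w$ of bounded intervals, and
hence for all $w\in L^1$. So $1_{A_n}f\to f/2$ and $1_{A_n'}g\to g/2$ weakly.
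Applying (\ref{split}) to $A_n$, $2f$, $2g$ and passing to the limit, we get
$$
\varphi(f+g)\,\varphi(0)=\varphi(f)\,\varphi(g).
$$
If $\varphi(0)=0$, then $\varphi^2\equiv0$ and $F=0$. Otherwise, rescale $F$ so
that $\varphi(0)=1$, and let $k$ be its one-particle component. The function
$p(s)=\varphi(sh)$ satisfies $p(s+t)=p(s)p(t)$ and $p'(0)=(h,k)$. Hence
$\varphi(h)=p(1)=e^{(h,k)}$ for all $h$, that is, $F=\EXP k$.
\end{proof}

\subsection{On isomorphisms of Fock factorizations}

For a unitary $u:K\to\tilde K$, denote by $\Gamma(u)$ the unitary operator
$\EXP h\mapsto\EXP uh$.

\begin{proposition}\label{p:iso}
The vacuum-preserving isomorphisms $\EXP K\to\EXP\tilde K$ that induce a given
$S$ are exactly the operators $\Gamma(u)$ with $u1_A=1_{SA}u$ for all $A$.
\end{proposition}

\begin{proof}
Such operators satisfy (\ref{crit}). Conversely, let $U$ be a vacuum-preserving
isomorphism. The vector $U\EXP h$ is multiplicative, and its scalar product
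with $\one$ is $1$. By Lemma~\ref{l:main} it equals $\EXP u(h)$. The map $u$ is
continuous, since $u(h)$ is the one-particle component of $U\EXP h$. It is
onto, by the same argument for $U^{-1}$. By (\ref{gram}), the difference
$(u(f),u(g))-(f,g)$ lies in $2\pi i\Z$. It is continuous in $f$ and vanishes at
$f=0$, so it is zero. Thus $u$ preserves scalar products and is a linear
unitary operator. By (\ref{crit}), $uK_A\subset\tilde K_{SA}$ and
$uK_{A'}\subset\tilde K_{(SA)'}$, which means that $u1_A=1_{SA}u$.
\end{proof}

\section{The isomorphism between the Gaussian and Poisson factorizations}
\label{s:GP}

Let $\alpha$ be the white noise on $(X,\nu)$, extended linearly to complex test
functions in $L^2$, and let $\pi$ be the Poisson process with mean measure
$\nu$. For complex $w$ in $L^2$ and $L^1$, respectively,
\begin{equation}\label{camp}
\E e^{\langle w,\alpha\rangle}=e^{\frac12\int w^2d\nu},\qquad
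\E\prod_{x\in\pi}(1+w(x))=e^{\int w\,d\nu}.
\end{equation}
(For finite $\nu$, the second formula follows by conditioning on the number of
points. In general one passes to the limit, using the majorant
$\prod(1+|w(x)|)$.) Define
$$
e_\alpha(h)=e^{\langle h,\alpha\rangle-\frac12\int h^2d\nu}\quad(h\in L^2),
\qquad
e_\pi(h)=e^{-\int h\,d\nu}\prod_{x\in\pi}(1+h(x))\quad(h\in L^1\cap L^2).
$$
An operator is called {\it real} if it commutes with complex conjugation.

\begin{theorem}\label{th:GP}
The formula $\Phi e_\alpha(h)=e_\pi(h)$, $h\in L^1\cap L^2$, defines a real,
special, unity-preserving isomorphism $\Phi:L^2(\alpha)\to L^2(\pi)$. The
isomorphisms with these three properties are exactly the maps
$$
\Phi_\varepsilon:\ e_\alpha(h)\mapsto e_\pi(\varepsilon h),\qquad
\varepsilon:X\to\{1,-1\}\ \text{measurable}.
$$
Among them, $\Phi$ is the only one that sends $\alpha(A)$ to a variable
nonnegatively correlated with $\pi(A)$ for every $A$ of finite measure.
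\end{theorem}

\begin{proof}
Let $K=L^2(X,\nu)$. Formulas (\ref{camp}), with $w=f+\bar g$ and
$w=f+\bar g+f\bar g$, give
\begin{equation}\label{gram2}
(e_\alpha(f),e_\alpha(g))=e^{(f,g)}=(e_\pi(f),e_\pi(g)).
\end{equation}
So there are isometries $\Psi_\alpha:\EXP h\mapsto e_\alpha(h)$ and
$\Psi_\pi:\EXP h\mapsto e_\pi(h)$. They respect products, as one sees on
exponential vectors. They map $\EXP K_A$ onto $L^2_A(\alpha)$ and $L^2_A(\pi)$,
because the normalized characters are $e_\alpha(ia)$ and $e_\pi(e^{ia}-1)$. By
(\ref{crit}), they are special isomorphisms, and
$\Phi=\Psi_\pi\Psi_\alpha^{-1}$.

By Proposition~\ref{p:iso}, the special unity-preserving isomorphisms are the
operators $\Psi_\pi\Gamma(u)\Psi_\alpha^{-1}$ with $u$ commuting with all
$1_A$. Fix a strictly positive $w\in K$ and put $\varepsilon=(uw)/w$. Then
$u(1_Aw)=\varepsilon1_Aw$ for all $A$. Hence $|\varepsilon|=1$, and $u$ is
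multiplication by $\varepsilon$. Conjugation sends $e_\alpha(h)$ to
$e_\alpha(\bar h)$ and $e_\pi(h)$ to $e_\pi(\bar h)$, so the isomorphism is real
exactly when $\varepsilon=\pm1$.

Finally, differentiation at $s=0$ of the images of $\EXP(s1_A)$ shows that the
one-particle vector $1_A$ corresponds to $\alpha(A)$ and to $\pi(A)-\nu(A)$.
The covariance of $\Phi_\varepsilon\alpha(A)$ and $\pi(A)$ is therefore
$\int_A\varepsilon\,d\nu$. It is nonnegative for all $A$ exactly when
$\varepsilon=1$ a.e.
\end{proof}

\section{Factorizations of general L\'evy processes}\label{s:levy}

\subsection{The Fock structure}

Let $\eta$ be a L\'evy process, with $V$ arbitrary. By (\ref{char}),
\begin{equation}\label{gram3}
(\chi_a,\chi_b)=\exp\int_XR(a(x),b(x))\,d\nu(x),\qquad
R(y,z)=\psi(y-z)-\psi(y)-\psi(-z).
\end{equation}
If $\nu(A)=s$, then $e^{sR(y,z)}-1$ is the covariance of $\chi_{y1_A}$ and
$\chi_{z1_A}$. Dividing by $s$ and letting $s\to0$, we see that the kernel $R$
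is positive semidefinite. So there exist a Hilbert space $H$ and a total family
$c_y\in H$, $y\in V$, with $(c_y,c_z)=R(y,z)$; note that $c_0=0$. Put
$K=L^2(X,\nu;H)$. For a step function $a$, let $c_a\in K$ be the function
$x\mapsto c_{a(x)}$.

\begin{theorem}\label{th:fock}
The formula $J\chi_a=\EXP c_a$ defines a special unity-preserving isomorphism
$J:L^2(\eta)\to\EXP K$. Thus $\eta$ generates a Fock factorization of dimension
$\dim H$.
\end{theorem}

\begin{proof}
By (\ref{gram}) and (\ref{gram3}), $J$ is an isometry. It restricts to
isometries $J_A:L^2_A(\eta)\to\EXP K_A$. If $a$ and $b$ have disjoint supports,
then $\chi_{a+b}=\chi_a\chi_b$ and $c_{a+b}=c_a+c_b$; hence
$J=J_A\otimes J_{A'}$. The projection onto the range of $J$ is therefore
$$
P=JJ^*=J_AJ_A^*\otimes J_{A'}J_{A'}^*\qquad\text{for every }A.
$$
It remains to show that $P=I$, for then each $J_A$ is unitary and (\ref{crit})
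holds.

Let $h\in K$. The vector $P\EXP h$ is multiplicative, so by Lemma~\ref{l:main}
it equals $\lambda\EXP k$. Since $P$ fixes each $\EXP c_a$, we have
$e^{(h,c_a)}=\lambda e^{(k,c_a)}$. Taking $a=0$ gives $\lambda=1$. Taking
$a=y1_A$ then gives $(h-k,1_Ac_y)\in2\pi i\Z$. Replace $A$ by $A\cap[0,s)$: the
scalar product depends continuously on $s$ and vanishes at $s=0$, so it is
always zero. The vectors $1_Ac_y$ are total in $K$. Hence $k=h$, and $P=I$.
\end{proof}

\subsection{The explicit formula and its uniqueness}

From now on $V=\R$, and $\psi$ is given by the L\'evy--Khintchin formula
$$
\psi(y)=i\gamma y-\frac{\sigma^2y^2}2+
\int_\R\Big(e^{ity}-1-\frac{ity}{1+t^2}\Big)d\Pi(t),\qquad
\Pi(\{0\})=0,\quad\int_\R\frac{t^2\,d\Pi(t)}{1+t^2}<\infty .
$$
We claim that one may take
$$
H=L^2(\R,\mu),\qquad\mu=\Pi+\sigma^2\delta_0,\qquad
c_y(t)=e^{ity}-1\ \ (t\ne0),\qquad c_y(0)=iy .
$$
The identity $(c_y,c_z)=R(y,z)$ follows by substitution. To check totality, let
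$v$ be orthogonal to all $c_y$. Since
$2c_y-c_{y+z}-c_{y-z}=2e^{ity}(1-\cos tz)$, the finite complex measure
$(1-\cos tz)\bar v\,d\mu$ has zero Fourier transform and thus vanishes. The
choices $z=1$ and $z=\sqrt2$ give $v=0$ a.e.\ off the origin, and then
$(c_1,v)=0$ gives $\sigma^2v(0)=0$. This proves the claim.

In particular, $K=L^2(X\times\R,\nu\times\mu)$, and the dimension of the
factorization is
\begin{equation}\label{dim}
d(\eta)=\#\supp\Pi+1_{\{\sigma\ne0\}}\in\{0,1,\dots,\infty\}.
\end{equation}

The factorization depends only on the law of $\eta$. To write a formula in
terms of jumps, we may therefore use the standard construction of the process.
Take a white noise $\alpha$ on $X$ and an independent Poisson process $\pi$ on
$(X\times\R,\nu\times\Pi)$. For $\delta>0$ put
$$
\langle a,\eta_\delta\rangle=\sigma\langle a,\alpha\rangle
+\sum_{(x,t)\in\pi,\ |t|>\delta}ta(x)
+\Big(\gamma-\int_{|t|>\delta}\frac{t\,d\Pi(t)}{1+t^2}\Big)\int_Xa\,d\nu .
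$$
For $\delta'<\delta\le1$, the mean and the variance of
$\langle a,\eta_{\delta'}\rangle-\langle a,\eta_\delta\rangle$ are
$O\big(\int_{|t|\le\delta}t^2d\Pi\big)$. So the limit $\langle a,\eta\rangle$
as $\delta\to0$ exists in probability, and by (\ref{camp}) it satisfies
(\ref{char}).

Leaving aside the deterministic case $\mu=0$, let $\beta$ be the white noise on
$(X\times\R,\nu\times\mu)$. We view it as the $H$-valued white noise on $X$;
that is, we factorize $L^2(\beta)$ by means of the sets $A\times\R$. The
operators $\Psi_\beta$ (constructed as in \S\ref{s:GP}) and $J$ identify the
first chaoses of $\beta$ and $\eta$ with $K$. Following \cite{VT}, we say that
an isomorphism {\it acts identically on the space of values} if, for each
$B\subset H$, it preserves the set of $B$-valued functions in $K$.

\begin{theorem}\label{th:levy}
There is a real, special, unity-preserving isomorphism
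$\Phi:L^2(\beta)\to L^2(\eta)$ such that, for all $h\in K$ integrable with
respect to $\nu\times\Pi$,
\begin{equation}\label{formula}
\Phi e_\beta(h)=e_\alpha\big(\sigma h(\cdot,0)\big)\cdot
e^{-\iint h\,d\nu\,d\Pi}\prod_{(x,t)\in\pi}\big(1+h(x,t)\big).
\end{equation}
It is the only special unity-preserving isomorphism that acts identically on
the space of values.
\end{theorem}

\begin{proof}
Set $\Phi=J^{-1}\Psi_\beta^{-1}$, and denote the right-hand side of
(\ref{formula}) by $G(h)$. By (\ref{gram2}) and independence,
$(G(f),G(g))=e^{(f,g)}$. The normalized character of $\eta_\delta$ is
$G(c_a^\delta)$, where $c_a^\delta$ is $c_a$ replaced by zero on
$\{0<|t|\le\delta\}$: the two variables are proportional and both have mean
$1$. As $\delta\to0$, these characters tend to $\chi_a$ in $L^2$ by bounded
convergence, and $c_a^\delta\to c_a$ in $K$. Hence
$$
(G(h),\chi_a)=e^{(h,c_a)}=(J^{-1}\EXP h,\chi_a)\qquad\text{for all }a.
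$$
Thus $J^{-1}\EXP h$ is the orthogonal projection of $G(h)$ onto $L^2(\eta)$.
The two vectors have the same norm, so they coincide. This proves
(\ref{formula}), and the formula shows that $\Phi$ is real.

By Proposition~\ref{p:iso}, any special unity-preserving isomorphism equals
$J^{-1}\Gamma(u)\Psi_\beta^{-1}$, where $u$ commutes with all $1_A$. On the
first chaos it acts as $u$. Suppose that it acts identically on the space of
values, and let $f=1_Av$ with $v\in H$ and $\nu(A)<\infty$. Then $uf$ takes
values in $\{0,v\}$, vanishes off $A$, and has the same norm as $f$. So $uf=f$.
Such $f$ are total, and therefore $u=I$.
\end{proof}

\noindent{\bf Remark.} If $\sigma=0$, the first factor in (\ref{formula})
equals $1$, and we obtain the formula of \cite[Theorem 6]{VT}. It shows that
every $e_\pi(h)$ lies in $L^2(\eta)$, so $L^2(\eta)=L^2(\pi)$. Thus $\Phi$ is
the isomorphism of Theorem~\ref{th:GP} for the base $X\times\R$. In \cite{VT},
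the condition on the space of values is also paraphrased as preservation of the
factorization over this larger base. By Theorem~\ref{th:GP}, that weaker
condition determines a real $\Phi$ exactly up to a sign $\varepsilon(x,t)$.

\subsection{Dimension as a complete invariant}

\begin{corollary}\label{cor:dim}
Two real-valued L\'evy processes on $(X,\nu)$ generate isomorphic Hilbert
factorizations if and only if their dimensions {\rm(\ref{dim})} are equal.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:fock}, we have to compare $\EXP K$ and $\EXP\tilde K$. If
the dimensions are equal, a unitary $H\to\tilde H$ induces an isomorphism.

Conversely, let $U$ be any isomorphism. By Lemma~\ref{l:main},
$U\one=\lambda\EXP k$. By (\ref{gram}), the Weyl operator
$$
W\EXP h=e^{(h,k)-\|k\|^2/2}\EXP(h-k)
$$
is unitary. It splits as a tensor product for each $A$, so it is a special
automorphism. A scalar multiple of $WU$ preserves the vacuum, and
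Proposition~\ref{p:iso} yields a unitary $u:K\to\tilde K$ with $u1_A=1_{SA}u$.

Suppose that $d=\dim H<\dim\tilde H$. Take a basis $v_1,\dots,v_d$ of $H$ and a
strictly positive $w\in L^2(X,\nu)$. The functions $1_Awv_j$ are total in $K$.
Hence the functions $1_Ag_j$, where $g_j=u(wv_j)$, are total in $\tilde K$.
Passing to a.e.\ convergent subsequences, we see that each $g\in\tilde K$
satisfies $g(x)\in\operatorname{span}\{g_1(x),\dots,g_d(x)\}$ a.e. Applied to
$g=wv$ for $d+1$ linearly independent vectors $v\in\tilde H$, this gives a
contradiction. The opposite inequality is excluded by symmetry.
\end{proof}

\section*{Notation}
\addcontentsline{toc}{section}{Notation}
\begin{tabular}{ll}
$(X,\nu)$ & the base space; $A'$ is the complement of $A$\\
$\alpha$, $\beta$ & scalar and vector-valued white noises\\
$\pi$, $\eta$ & a Poisson process and a general L\'evy process\\
$\Pi$, $\mu$ & the L\'evy measure and the measure $\Pi+\sigma^2\delta_0$\\
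$\chi_a$ & a normalized character of $\eta$\\
$\EXP K$ & the Fock space over $K=L^2(X,\nu;H)$\\
$\Gamma(u)$ & the operator $\EXP h\mapsto\EXP uh$
\end{tabular}

\end{document}
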